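# Maximin Rollouts for Exposure-Time Effects in Stepped-Wedge Trials with Unknown Correlation and Censoring

Claude

*Autonomous unpublished manuscript*

## Abstract

The best allocation of clusters to the waves of a stepped-wedge trial depends on the estimand, the within-cluster correlation and the censoring of the outcome. The last two are rarely known when the rollout is scheduled. We determine what this ignorance costs, measuring efficiency against the best allocation for the true law and estimand.

Suppose that later waves have no larger residual variance, as under any stationary law. Then the allocation proportional to $1,1/3,1/5,\ldots$, with weight one on the last wave, is the unique maximin design for the exposure-time effects, for every number of periods $T$. Its worst-case efficiency is asymptotically $2/\log T$, against $1/(T-1)$ for the balanced design. We also solve this problem exactly when censoring inflates the variance by a bounded factor per period, and prove that no response-adaptive rollout does better.

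For a fixed exposure horizon in the additive Gaussian model, one explicit allocation has efficiency at least $2/3$ for every combination of exposure times and every mixture of exponentially decaying correlations. No allocation can guarantee more than $3/4$ in general. When effects do not change with calendar time, three waves are within an absolute constant of the optimum for all estimands, all such correlations and all $T$.

**Keywords:** Adaptive design; Administrative censoring; Exposure time; Maximin efficiency; Semiparametric efficiency; Stepped-wedge design.

## 1 Introduction

A stepped-wedge cluster randomized trial moves its clusters from control to intervention in a sequence of waves, usually of equal size. When the effect changes with the time since crossover, the targets are exposure-time effects and their averages (Kenny et al., 2022). Equal waves can then be wasteful. Only the early waves reach long exposure times, and only the last waves can serve as their controls.

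Li et al. (2026) studied these effects for a delayed, administratively censored outcome with a short-term surrogate. They derived the efficiency bound that uses each cluster's pre-crossover history. Under a random-intercept working model they also gave a criterion for choosing the allocation, which reduced one variance by about half in their simulations. The criterion needs pilot values of the variance components and the censoring odds, and the allocation it selects for one exposure time is poor for another. They left open the construction of allocations that perform well over a range of inputs.

This problem is harder to avoid than in an individually randomized trial, where early participants can act as a pilot for later ones. Here all clusters pass through calendar time together, so the early waves are committed before any long-exposure outcome exists.

We first give a general inequality that turns partial knowledge of the residual variances into an allocation with a guaranteed efficiency (Theorem 1). For the whole exposure-time curve the guarantee is exact. Theorem 2 identifies the unique maximin allocation and its efficiency, for each $T$ and each bound on how fast censoring inflates the variance. It assumes no outcome model.

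Guarantees that do not deteriorate with $T$ become available when the correlation is a mixture of exponentials. This class contains the exchangeable, nested exchangeable, cohort and decay models used in planning (Hussey and Hughes, 2007; Kasza et al., 2019). Once the longest exposure time of interest is fixed, a single allocation is at least two-thirds efficient (Theorem 3). Under the mixed model with exposure-time indicators, three waves give a constant guarantee without fixing the horizon (Theorem 4).

We then ask whether adapting the rollout to the accumulating data would help. Theorem 5 bounds the risk of any adaptive rollout, at all laws simultaneously, by that of a randomization rule that depends only on the law of the past. It follows that adaptation cannot improve the maximin value in Theorem 2 (Corollary 1). Proofs are in the Supplementary Material.

For a constant effect and an exchangeable mixed model, Lawrie et al. (2015) found the optimal allocation. Girling and Hemming (2016) found a maximin design over the single correlation parameter of that problem, which is the closest precedent for our question. Hooper and Girling (2026) treat incomplete designs. Xiong et al. (2024) optimize the trace of the precision matrix of lagged effects in a panel regression with serially uncorrelated errors. Basse et al. (2023) and Wang and Baiocchi (2026) minimize the worst-case error of design-based estimators, a criterion that does not compare a design with the best one for the true law.

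When the inputs are known or learnable, optimal multistage randomization follows a backward recursion (Mukherjee et al., 2022; Liu et al., 2024; Zhang and van der Laan, 2026), which supplies our benchmark. Armstrong (2022) and Li and Simchi-Levi (2026) give efficiency bounds for adaptive experiments with sequentially arriving units. We borrow the device of averaging assignment probabilities from that literature. The constraint across laws imposed by concurrent follow-up is, to our knowledge, new, as are the guarantees in Theorems 1–4.

## 2 Design, Estimands and the Efficiency Bound

### 2.1 Design and Data

There are $J$ clusters and $T\ge3$ periods. Put $n=T-2$. Wave $i\in\{1,\ldots,n\}$ is unexposed in periods $1,\ldots,i$ and has exposure time $e$ in period $i+e$. The last wave, labelled $\infty$, crosses over in period $T$. That period has no concurrent controls and is not used.

An *allocation* is a probability vector $p=(p_1,\ldots,p_n,p_\infty)$. The fraction of clusters unexposed in period $i+1$ is
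$$G_i=p_{i+1}+\cdots+p_n+p_\infty .$$

A *cell* is a pair $a=(t,e)$ with $0\le e<t\le T-1$. For $t>1$ its predecessor is $a^-=(t-1,\max(e-1,0))$. Let $X_a$ be the records that a cluster would produce in cell $a$: covariates, surrogates, observation indicators and observed outcomes. The history is $H_a=(H_{a^-},X_a)$, with $H_{a^-}$ empty in period 1. We abbreviate $H_{(t,0)}$ to $\mathcal H_t$.

**Assumption 1 (Independent clusters, no anticipation).** The potential data $(X_a)$ are i.i.d. across clusters and independent of the randomization. Their law $P$ is specified by the conditional laws of $X_a$ given $H_{a^-}$, which are unrestricted.

Two waves are never observed on the same cluster. We may therefore take different branches to be conditionally independent given their common history. This is the sequentially randomized model of Li et al. (2026). As there, censoring before crossover does not depend on the future wave.

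### 2.2 Exposure-Time Estimands

Let $\mu_a(P)$ be the mean outcome in cell $a$, as identified from the observed data. A *submodel* $P_\theta$ multiplies the conditional law in each cell by $1+\sum_l\theta_lh_{l,a}(H_a)$. Here $l$ ranges over a finite set, and each $h_{l,a}$ is bounded with mean zero given $H_{a^-}$.

**Assumption 2 (Differentiability).** There is a square-integrable $\xi_a=\xi_a(X_a)$ such that $\mu_a(P_\theta)=\mathbb E_\theta(\xi_a)+o(|\theta|)$ in every submodel.

With complete outcomes, $\xi_a$ is the cell average of $Y$. With outcomes missing at random given the surrogate, it is the cell average of $\bar Q+\Delta(Y-\bar Q)/g$. Here $\Delta$ is the observation indicator, $g$ the observation probability and $\bar Q$ the complete-case regression (Robins et al., 1994; Li et al., 2026). The cost of censoring is thus part of the variance of $\xi_a$.

We consider estimands
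$$\psi=\sum_{i,e}c_{ie}\{\mu_{(i+e,e)}-\mu_{(i+e,0)}\}.$$
For a horizon $L\le n$, the first $K=n+1-L$ waves reach exposure time $L$. The *horizon-$L$ summary* $\Psi_{L,\omega}$ has $c_{ie}=\omega_e/K$ for $i\le K$ and $e\le L$, and $c_{ie}=0$ otherwise. The weights $\omega$ are arbitrary, so averages, trends and contrasts are included. Putting all the weight on $e=L$ gives the exposure-time effect $\Psi(L)$ of Li et al. (2026).

### 2.3 The Bound as a Function of the Allocation

Write
$$A_i=\sum_ec_{ie}\xi_{(i+e,e)},\qquad B_i=\sum_ec_{ie}\xi_{(i+e,0)},\qquad Z=\sum_i(A_i-B_i),$$
and $D_a=\mathbb E(Z\mid H_a)-\mathbb E(Z\mid H_{a^-})$. The design inputs are
$$u_i=\sum_{e\ge1}\mathbb E D_{(i+e,e)}^2=\mathbb E\operatorname{Var}(A_i\mid\mathcal H_i),\qquad v_i=\mathbb E D_{(i+1,0)}^2 .$$
Thus $u_i$ is the variance of the contribution of wave $i$ that its history does not explain, and $v_i$ is the variance contributed by the unexposed clusters in period $i+1$. We set $0/0=0$.

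**Proposition 1 (Benchmark).** Under Assumptions 1–2, the efficiency bound for $\psi$ under allocation $p$ is
$$V(p)=v_0+\sum_{i=1}^n\Bigl(\frac{u_i}{p_i}+\frac{v_i}{G_i}\Bigr).\tag{1}$$
Its minimum over $p$ is $V^*=v_0+s_1^2$, where $s_{n+1}=0$ and $s_i=\sqrt{u_i}+\sqrt{v_i+s_{i+1}^2}$.

This restates the history-adjusted bound of Li et al. (2026) and specializes the recursion cited in the introduction. When $V^*>0$, the *efficiency* of $p$ is $V^*/V(p)$. An efficiency of $1/R$ means that $p$ needs $R$ times as many clusters as a planner who knew $P$ and $\psi$.

### 2.4 Conditions on the Inputs

In the *additive Gaussian model*, the datum in cell $(t,e)$ is $\xi_{(t,e)}=\mu_{(t,e)}+\varepsilon_t$, where $\varepsilon\sim\mathcal N(0,\Sigma)$ with the same $\Sigma$ in every wave. The means are unrestricted. Theorems 3 and 4 use this model. Theorems 1 and 2 do not, and rely instead on conditions such as the following two.

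The *control condition* is
$$\sum_{i\ge1}v_i\le\Bigl(\sum_i\sqrt{u_i}\Bigr)^2.\tag{C}$$
It holds if each $\mathbb E(A_i-B_i\mid\mathcal H_i)$ is nonrandom and $\mathbb E\operatorname{Var}(B_i\mid\mathcal H_i)\le u_i$ (Supplement S1). In particular it holds in the additive Gaussian model, whatever $\Sigma$ is.

For $\gamma\ge1$, the *growth condition* is
$$u_{i+1}\le\gamma^2u_i,\qquad i=1,\ldots,n-1.\tag{G}$$
Suppose that, apart from shifts in the means, the joint law of a wave's history and exposed cells is unchanged when every period is advanced by one. Wave $i+1$ then faces the same prediction problem as wave $i$, with one more period of history. Hence (G) holds with $\gamma=1$ for every $\Psi_{L,\omega}$ under any such stationary law.

Larger $\gamma$ accommodates censoring. In the additive Gaussian model, let $\Sigma$ be any stationary covariance plus $\operatorname{diag}(b_t)$, where $b_t$ is the variance due to sampling and censoring of records. If $b_{t+1}\le\gamma^2b_t$, then (G) holds for every $\Psi_{L,\omega}$, because the best predictor for wave $i$ can be shifted by one period.

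## 3 Allocating Clusters to Waves

### 3.1 A General Guarantee

**Theorem 1 (Efficiency from pairwise information).** Suppose $u_i=0$ for $i>K$. Let $\kappa_{ij}\ge0$ satisfy
$$\kappa_{ij}u_i+\kappa_{ji}u_j\le2\sqrt{u_iu_j},\qquad 1\le i,j\le K,\tag{2}$$
with $d_i=\sum_j\kappa_{ij}>0$. Take $q=1$, or take $q=1/3$ if (C) holds. If $R\ge1$ and
$$p_i\ge\frac1{Rd_i}\quad(i\le K),\qquad p_\infty\ge\frac qR,$$
then $V(p)\le RV^*$.

To apply the theorem, set $\kappa_{ii}=1$. If $\sqrt{u_i/u_j}$ is known to lie in $[l,h]$, then (2) holds with $\kappa_{ij}=2/(l+h)$ and $\kappa_{ji}=2lh/(l+h)$, as in the usual proof of the Kantorovich inequality. The allocation proportional to $(1/d_1,\ldots,1/d_K,0,\ldots,0,q)$ then has efficiency at least $1/(q+\sum_i1/d_i)$. Nothing needs to be known about how the variance of the controls is distributed over the periods.

### 3.2 The Whole Exposure-Time Curve

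Let $\mathcal P_{\gamma,1}$ be the laws under which (G) holds for each of $\Psi(1),\ldots,\Psi(n)$. Let $\mathcal P_{\gamma,1/3}$ be those under which (C) also holds for each of them.

**Theorem 2 (Exact maximin allocation).** Let $T\ge3$, $\gamma\ge1$ and $q\in\{1,1/3\}$, and put
$$d_i=1+2\sum_{k=1}^{i-1}\gamma^{-k},\qquad R_{\gamma,q}=q+\sum_{i=1}^n\frac1{d_i}.$$
Then
$$\min_p\ \sup_{P\in\mathcal P_{\gamma,q}}\ \max_{\psi\in\{\Psi(1),\ldots,\Psi(n)\}}\frac{V(p)}{V^*}=R_{\gamma,q},$$
and the unique minimizer is $p\propto(1/d_1,\ldots,1/d_n,q)$. This allocation has efficiency at least $1/R_{\gamma,q}$ for any other estimand that satisfies the same conditions. The balanced allocation has worst-case efficiency exactly $1/(T-1)$.

For $\gamma=1$ the solution is the *harmonic allocation*
$$p\propto\Bigl(1,\ \frac13,\ \frac15,\ \ldots,\ \frac1{2T-5},\ q\Bigr),\qquad R_{1,q}=\tfrac12\log T+O(1).$$
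As $\gamma\to\infty$, the solution with $q=1$ tends to the balanced allocation. Equal waves are therefore the maximin choice only in the limit where censoring may raise the variance arbitrarily fast.

*Table 1. Worst-case efficiency over all exposure times when $\gamma=1$, computed from Theorem 2.*

| $T$ | Balanced | Harmonic, $q=1$ | Harmonic, $q=1/3$, under (C) |
|---|---|---|---|
| 5 | 0.25 | 0.39 | 0.54 |
| 7 | 0.17 | 0.36 | 0.47 |
| 13 | 0.08 | 0.31 | 0.40 |
| 25 | 0.04 | 0.28 | 0.35 |

The logarithm is not caused by unusual laws. Even with independent cells of equal, known variance, every allocation loses a factor of at least $\frac12\log T-O(1)$ for some exposure time (Supplement S3). To leading order, the harmonic allocation pays only for serving all exposure times at once, and its robustness to the correlation costs nothing more.

### 3.3 A Fixed Horizon

Call a covariance matrix *decaying* if its entries are $r(|s-t|)$, where
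$$r(k)=\int_{[0,1]}\rho^k\,\nu(d\rho)$$
for a finite measure $\nu$, with $0^0=1$. An atom at zero represents record-level and cluster-period noise, and an atom at one represents a random intercept. The rest of $\nu$ allows any number of decay rates, including long memory.

To include censoring, call $\Sigma$ *$\Lambda$-decaying* if $\Sigma_0\preceq\Sigma\preceq\Lambda\Sigma_0$ for some decaying $\Sigma_0$. This holds if censoring multiplies the independent noise in each period by a factor between $1$ and $\Lambda$, in any pattern.

**Lemma 1 (The value of one more period of history).** In the additive Gaussian model with a decaying covariance, the inputs of every $\Psi_{L,\omega}$ satisfy
$$u_{i+1}\le u_i\le(1+1/i)\,u_{i+1},\qquad i<K.$$

So no decaying correlation makes history pay off faster than a random intercept does, whose prediction error falls as $1/i$.

**Theorem 3 (A two-thirds efficient allocation).** Fix $L$, let $K=n+1-L$, and put
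$$p_i=\frac1{3K}+\frac49\,\frac{i^{-1/2}}{\sum_{j\le K}j^{-1/2}}\quad(i\le K),\qquad p_\infty=\frac29,\tag{3}$$
with no clusters in the other waves. In the additive Gaussian model:

(i) For every $T$, every $\omega$ and every decaying covariance, (3) has efficiency at least $2/3$ for $\Psi_{L,\omega}$. For every $\Lambda$-decaying covariance its efficiency is at least $2/(3\sqrt\Lambda)$.

(ii) For each $\epsilon>0$ there are $L$ and $T$ such that no allocation has efficiency at least $3/4+\epsilon$ for $\Psi(L)$ under all decaying covariances.

(iii) The balanced allocation has efficiency at most $4K/(T-1)$ for $\Psi_{L,\omega}$, under every covariance.

Allocation (3) requires no intracluster correlation, decay rate or cluster size. With $T=7$ and $L=3$ it is approximately $(0.31,0.25,0.22,0,0,0.22)$.

### 3.4 The Exposure-Time Mixed Model

Now suppose also that $\mu_{(t,e)}=\beta_t+\delta_e$, with $\delta_0=0$. Let $V^{\rm mm}(p)/J$ be the variance of the generalized least squares estimator of $\sum_e\omega_e\delta_e$ from periods $1,\ldots,T-1$, with wave sizes $Jp_i$. It is infinite if the target is not estimable.

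**Theorem 4 (Three waves suffice).** Let $p^\circ$ put one quarter of the clusters in wave $1$, one quarter in wave $\lceil(T-1)/2\rceil$ and one half in the last wave. For every $T$, every $\Lambda$-decaying covariance, every $\omega\in\mathbb R^n$ and every allocation $p$,
$$V^{\rm mm}(p^\circ)\le8(2+\sqrt2)\,\Lambda\,V^{\rm mm}(p).$$
In contrast, with independent errors of equal variance the balanced allocation has efficiency at most $4/(T-1)$ for $\delta_n$.

The proof converts any linear estimator from any rollout into one for $p^\circ$ with the same expectation, by a map that does not involve the covariance. The conclusion therefore also holds in every linear submodel for the effect curve, such as a spline or a constant effect.

The constant, about 27.3, is too large to guide a small trial. The theorem shows that the assumption of effects constant in calendar time removes the logarithmic loss of Theorem 2 altogether.

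## 4 Adaptive Rollouts

An *adaptive rollout* decides at the end of each period which unexposed clusters cross over next. The decision may be any measurable function of external randomization and all data so far on all clusters. This covers stratification, constrained randomization and response-adaptive designs, including those that see only the surrogates.

For a sequence of rollouts and estimators indexed by $J$, define the local asymptotic minimax risk
$$\mathcal R_\psi(P)=\sup\ \limsup_{J\to\infty}\ \sup_{|\theta|_\infty\le M}\mathbb E_{\theta/\sqrt J}\min\bigl[J\{\hat\psi-\psi(P_{\theta/\sqrt J})\}^2,\ \Gamma\bigr].$$
The outer supremum is over submodels through $P$ and finite $M$ and $\Gamma$. For a regular, asymptotically normal, mean-zero limit, this is the asymptotic variance.

A *rule* is a collection of functions $\pi_a(H_{a^-})\ge0$ with $\pi_{(1,0)}=1$ and $\sum_{b:\,b^-=a}\pi_b=\pi_a$ almost surely for cells $a$ before period $T-1$. It gives the probability that a cluster with a given history visits cell $a$. Put
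$$V_\psi(P,\pi)=\sum_a\mathbb E_P(D_a^2/\pi_a).$$
Constant rules are allocations, and for them this is (1). Two laws *agree through period $t$* if they give the same law to $H_a$ for all cells in periods up to $t$.

**Theorem 5 (Limits of adaptation).** Let $\mathcal P$ be any family of laws satisfying Assumptions 1–2, and fix any sequence of adaptive rollouts. There are rules $\pi^P$, $P\in\mathcal P$, such that:

(a) if $P$ and $P'$ agree through period $t$, then $\pi^P_a=\pi^{P'}_a$ almost surely for all cells in periods up to $t+1$;

(b) $\mathcal R_\psi(P)\ge V_\psi(P,\pi^P)$ for every $P\in\mathcal P$, every estimand $\psi$ and every sequence of estimators.

No convergence of the assignment probabilities is assumed. Part (a) says that a rollout can at best learn the law of the periods already completed.

**Corollary 1.** For every sequence of adaptive rollouts and estimators,
$$\sup_{P\in\mathcal P_{\gamma,q}}\ \max_{\psi\in\{\Psi(1),\ldots,\Psi(n)\}}\frac{\mathcal R_\psi(P)}{V^*}\ge R_{\gamma,q}.$$
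Moreover, $\mathcal R_\psi(P)\ge V^*$ at every law of the additive Gaussian model.

The allocation of Theorem 2, fixed before the trial, therefore has a worst case that no adaptive rollout improves. Likewise, the two-thirds guarantee of Theorem 3 holds against adaptive competitors that know the covariance.

## 5 Discussion

The cost of planning without the inputs depends on what one is prepared to assume. It is of order $T$ if the residual variances are unrestricted, and of order $\log T$ for the whole curve under stationarity. It is bounded under decaying correlation, once either the horizon is fixed or effects are constant in calendar time. The balanced rollout loses a factor of order $T$ in the worst case in each of these settings.

**Recommendations.** When the protocol names a horizon, allocation (3) is a default that needs no pilot data. When all exposure times matter, Theorem 2 gives the maximin choice, with $\gamma$ chosen from the follow-up schedule. For other estimands, or when pilot data give ranges for the ratios $u_i/u_j$, Theorem 1 supplies an allocation and its guarantee. The guarantees refer to an efficient, history-adjusted analysis.

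**Limitations and extensions.** The results concern first-order variances and treat wave sizes as continuous. Rounding every wave upward adds fewer than $T-1$ clusters, but we do not address interval coverage with very small waves. Theorem 2 compares designs with the best allocation. If conditional variances depend on the history and that dependence is known in advance, a history-dependent rule can improve on this benchmark. The best constant in Theorem 3 lies between $2/3$ and $3/4$, and we do not know the best constant in Theorem 4.

## Supplementary Material

### S1 Proof of Proposition 1 and the Control Condition

Let $I_a$ indicate that the cluster visits cell $a$, and let $\pi_a=\mathbb EI_a$. The scores are $\sum_aI_ah_a$. By Assumption 2, the derivative of $\psi$ along such a score is $\sum_a\mathbb E(D_ah_a)$. Terms from different cells are orthogonal, since along each wave they are martingale differences.

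Hence $\sum_aI_aD_a/\pi_a$ represents the derivative and lies in the closure of the scores. It is the canonical gradient, and its variance is (1). If $\pi_a=0$ in a cell with $D_a\ne0$, then $\psi$ is not identified and (1) is infinite.

For the minimum, we show by backward induction that the least value of $\sum_{j\ge i}(u_j/p_j+v_j/G_j)$, given $G_{i-1}=G$, is $s_i^2/G$. The induction step is
$$\min_{0\le p_i\le G}\Bigl\{\frac{u_i}{p_i}+\frac{v_i+s_{i+1}^2}{G-p_i}\Bigr\}=\frac{s_i^2}G .$$
Taking $i=1$ and $G=1$ gives $V^*$. ∎

For (C), suppose each $\mathbb E(A_i-B_i\mid\mathcal H_i)$ is nonrandom. Then $\mathbb E(Z\mid\mathcal H_{T-1})$ is a constant minus $\sum_i\{B_i-\mathbb E(B_i\mid\mathcal H_i)\}$. Its variance is $\sum_{i\ge0}v_i$. If $\mathbb E\operatorname{Var}(B_i\mid\mathcal H_i)\le u_i$, Minkowski's inequality gives (C).

### S2 Proof of Theorem 1

Put $a_i=\sqrt{u_i}$. If all $a_i$ vanish, the result follows from $G_i\ge q/R$ when $q=1$, and from $V(p)=v_0$ under (C). Otherwise rescale so that $\sum_ia_i=1$, and put $y_i=\sum_{j>i}a_j$ for $i=0,\ldots,n$.

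*Step 1 (upper bound for $p$).* In the sum $\sum_{j>i}\sum_k\kappa_{jk}u_j$, the terms with $k>i$ total at most $y_i^2$, by (2) and symmetrization. Each term with $k\le i$ is at most $2a_ja_k$, so those total at most $2y_i(1-y_i)$. Therefore
$$\sum_{i<j\le K}d_ju_j\le y_i(2-y_i).$$
For $i=0$ this gives $\sum_ju_j/p_j\le R$. For general $i$, the Cauchy–Schwarz inequality gives $\sum_{i<j\le K}1/d_j\ge y_i/(2-y_i)$, which bounds $G_i$ from below. Thus
$$V(p)\le R\Bigl\{v_0+1+\sum_{i\ge1}\frac{v_i}{q+y_i/(2-y_i)}\Bigr\}.\tag{S1}$$

*Step 2 (lower bound for any $p'$).* We show that $V(p')$ is at least the expression in braces. Put $v=\sum_{i\ge1}v_i$. Always $V(p')\ge v_0+1+v$, which settles the cases $q=1$ and $v=0$.

Now let $q=1/3$ and $0<v\le1$. Fix $i$ and write $y=y_i$ and $G=G_i'$. Two applications of the Cauchy–Schwarz inequality give
$$\sum_j\frac{u_j}{p_j'}+\frac vG\ \ge\ \frac{(1-y)^2}{1-G}+\frac{y^2+v}G\ \ge\ \bigl(1-y+\sqrt{y^2+v}\bigr)^2=:F(v).$$
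The function $F$ is concave, with $F(0)=1$ and $F(1)\ge4-4y+2y^2$. Hence $F(v)\ge1+v(3-4y+2y^2)$. The identity
$$(3-4y+2y^2)(2+2y)-3(2-y)=y(1-2y)^2$$
shows that $3-4y+2y^2\ge\{1/3+y/(2-y)\}^{-1}$. So for every $i\ge1$,
$$\sum_j\frac{u_j}{p_j'}+\frac v{G_i'}\ge1+\frac v{1/3+y_i/(2-y_i)}.$$
Averaging with weights $v_i/v$ and adding $v_0$ gives the expression in braces in (S1). ∎

### S3 Proof of Theorem 2

*Upper bound.* Apply Theorem 1 with $K=n$ and $\kappa_{ii}=1$. For $j<i$ take $\kappa_{ij}=2\gamma^{j-i}$ and $\kappa_{ji}=0$. Condition (G) gives $\sqrt{u_i}\le\gamma^{i-j}\sqrt{u_j}$, which is (2), and the row sums are the stated $d_i$.

*Least favourable laws.* Under $P^\sigma$, let each cell contain one fully observed outcome, and let these be independent centred Gaussian variables. Exposed cells in period $t$ have variance $\gamma^{2t}$. Cell $(T-1,0)$ has variance $\sigma^2\gamma^{2(T-1)}$, and the other unexposed cells have variance zero.

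For $\Psi(L)$ we have $u_i=\gamma^{2(i+L)}/K^2$ for $i\le K$ and $v_n=\sigma^2u_K$. All other inputs vanish. So $P^\sigma\in\mathcal P_{\gamma,1}$ for every $\sigma$, and $P^\sigma\in\mathcal P_{\gamma,1/3}$ for $\sigma\le1$.

*Lower bound.* Let $p$ have a finite worst-case ratio $R$, so that all its entries are positive. Put
$$x_i=\frac1{Rp_id_i},\qquad x_\infty=\frac q{Rp_\infty},\qquad g_i=\gamma^{i-1}.$$
Then $g_id_i=g_i+2\sum_{j<i}g_j$ is increasing in $i$, and $\sum_{i\le K}g_i^2d_i=(\sum_{i\le K}g_i)^2$. The law $P^0$ therefore gives
$$\sum_{i\le K}g_i^2d_i(x_i-1)\le0,\qquad K=1,\ldots,n.\tag{S2}$$
The law $P^\sigma$ with target $\Psi(n)$ gives
$$x_1+\sigma^2x_\infty/q\le(1+\sigma)^2.\tag{S3}$$
Since $p$ sums to one and $1/x\ge2-x$,
$$R=\sum_i\frac1{d_ix_i}+\frac q{x_\infty}\ \ge\ R_{\gamma,q}-\Bigl\{\sum_i\frac{x_i-1}{d_i}+q(x_\infty-1)\Bigr\},\tag{S4}$$
with equality only if all the $x_i$ and $x_\infty$ equal one.

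It remains to show that the term in braces is nonpositive. By (S2) and summation by parts,
$$\sum_iw_i\,g_i^2d_i(x_i-1)\le0$$
for every nonnegative nonincreasing sequence $w$. If $q=1$, take $w_i=(g_id_i)^{-2}$, and let $\sigma\to\infty$ in (S3) to get $x_\infty\le1$.

If $q=1/3$, then (S3) with $\sigma=1$ gives $q(x_\infty-1)\le-(x_1-1)/9$. Use the same $w$, with $w_1=1$ replaced by $8/9$. The sequence remains nonincreasing because $w_2=(\gamma+2)^{-2}\le1/9$.

In both cases $R\ge R_{\gamma,q}$, and equality forces the stated allocation.

*The balanced allocation.* Every cell is visited with probability at least $1/(T-1)$, and $V^*\ge\sum_a\mathbb ED_a^2$. So its ratio is at most $T-1$. The law $P^0$ with target $\Psi(n)$ attains this value. ∎

*Independent cells of equal variance.* With unit variances, $K^2V^*\le\Phi(K):=(K+\sqrt K)^2$, as one sees by giving weight $1$ to each of the first $K$ waves and $\sqrt K$ to the last. A ratio of at most $R$ for all exposure times therefore requires $\sum_{i\le K}1/p_i\le R\,\Phi(K)$ for every $K$. This is (S2) with $g_i=1$ and the increasing sequence $d_i=\Phi(i)-\Phi(i-1)=2i+O(\sqrt i)$. The same argument gives $R\ge\sum_i1/d_i=\frac12\log T-O(1)$.

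### S4 Proofs of Lemma 1 and Theorem 3

For a finitely supported sequence $w$, write $\|w\|_r^2=\sum_{s,t}w_sw_t\,r(|s-t|)$.

**Proof of Lemma 1.** Index periods backward from crossover, so that $j=1$ is the last unexposed period and $j\le0$ are the exposed periods. Then $u_i$ is the minimum of $\|w\|_r^2$ over sequences that equal the estimand's weights on $j\le0$ and vanish for $j>i$. This gives $u_{i+1}\le u_i$.

For the other inequality, compress $i+1$ periods of history into $i$ by the map
$$(Cw)_j=\begin{cases}w_j,&j\le0,\\[2pt] \bigl(1-\tfrac{j-1}i\bigr)w_j+\tfrac ji\,w_{j+1},&1\le j\le i,\\[2pt] w_{j+1},&j>i.\end{cases}$$
It sends sequences feasible for $u_{i+1}$ to sequences feasible for $u_i$. Its entries are nonnegative, its column sums equal one and its row sums are at most $1+1/i$. Hence $\|Cw\|_2^2\le(1+1/i)\|w\|_2^2$.

Let $(\nabla z)_j=z_j-z_{j-1}$. Direct substitution shows that $C\nabla z=\nabla\tilde Cz$, where
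$$(\tilde Cz)_j=\begin{cases}z_j,&j\le0,\\[2pt] \bigl(1-\tfrac ji\bigr)z_j+\tfrac ji\,z_{j+1},&1\le j\le i,\\[2pt] z_{j+1},&j>i.\end{cases}$$
The row and column sums of $\tilde C$ are at most one, so $\|\tilde Cz\|_2\le\|z\|_2$.

We now interpolate between these two bounds, in the manner of Donoghue (1967). For $r(k)=\rho^k$ with $0<\rho<1$,
$$\|w\|_r^2=\min_{z\in\ell^2(\mathbb Z)}\Bigl\{\frac{1+\rho}{1-\rho}\,\|w-\nabla z\|_2^2+\frac{1-\rho^2}\rho\,\|z\|_2^2\Bigr\}.$$
Indeed, minimizing separately at each frequency $\lambda$ multiplies $|\hat w(\lambda)|^2$ by
$$\frac{1-\rho^2}{(1-\rho)^2+\rho|1-e^{\mathrm i\lambda}|^2}=\sum_{k\in\mathbb Z}\rho^{|k|}e^{\mathrm ik\lambda}.$$
If $z$ is optimal for $w$, use $\tilde Cz$ for $Cw$. This gives $\|Cw\|_r^2\le(1+1/i)\|w\|_r^2$. The inequality extends to $\rho\in\{0,1\}$ by continuity. Since $C$ does not depend on $\rho$, it can be integrated against $\nu$. ∎

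**Proof of Theorem 3(i).** Let $a_i=\sqrt{u_i}$. For $i\le j\le K$, Lemma 1 gives $(a_i-a_j)(\sqrt j\,a_j-\sqrt i\,a_i)\ge0$. This is (2) with
$$\kappa_{ij}=\frac{2\sqrt i}{\sqrt i+\sqrt j}.$$
Put $S_+=\sum_{j\le K}j^{1/2}$ and $S_-=\sum_{j\le K}j^{-1/2}$. By Jensen's inequality, $d_i\ge2K\sqrt i/(\sqrt i+S_+/K)$.

Comparison with integrals gives $S_+\le(4K+3)\sqrt K/6$ and $S_-\le2\sqrt K-1$. Hence
$$S_+S_-\le\tfrac43K^2-\tfrac16\sqrt K\,(4K-6\sqrt K+3)\le\tfrac43K^2 .$$
Therefore
$$\frac1{d_i}\le\frac1{2K}+\frac{S_+}{2K^2\sqrt i}\le\frac1{2K}+\frac23\,\frac{i^{-1/2}}{S_-}=\frac32\,p_i .$$
Also $\frac32p_\infty=\frac13$, and (C) holds. Theorem 1 applies with $R=3/2$.

For a $\Lambda$-decaying covariance, $a_i=\lambda_ia_i^0$, where $a_i^0$ is computed from $\Sigma_0$ and $1\le\lambda_i\le\sqrt\Lambda$. Then
$$\kappa_{ij}u_i+\kappa_{ji}u_j\le2\max(\lambda_i,\lambda_j)^2a_i^0a_j^0\le2\sqrt\Lambda\,a_ia_j .$$
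So Theorem 1 applies with $\kappa_{ij}/\sqrt\Lambda$ and $R=\frac32\sqrt\Lambda$.

**Proof of (iii).** Put half the clusters in the last wave and allocate the rest in proportion to $a_i$. By (C) and $v_0=0$, this shows that $V^*\le4(\sum_ia_i)^2$. The balanced allocation has
$$V(p)\ge(T-1)\sum_iu_i\ge\frac{T-1}K\Bigl(\sum_ia_i\Bigr)^2 .$$

**Proof of (ii).** Let $x=\sum_{i\le K}p_i$. With independent errors of unit variance, $V(p)\ge1/x$ and $V^*\le(1+K^{-1/2})^2$.

Next take $L\ge K$ and $r(k)=\rho^k/(1-\rho^2)$, and let $\rho\to1$. Then $u_i\to L/K^2$ for $i\le K$, so $\limsup V^*\le4L$. For $K\le i\le L$, the unit innovation in period $i+1$ enters each of $B_1,\ldots,B_K$ with a coefficient tending to $1/K$, and enters none of the $A_j$. For these $i$ we therefore have $v_i\to1$, while $G_i\le1-x$. Thus
$$\liminf V(p)\ge\frac Lx+\frac{L-K+1}{1-x}.$$
The worst-case efficiency is at most
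$$\min\Bigl\{x(1+K^{-1/2})^2,\ \frac{4x(1-x)L}{L-K+1}\Bigr\}.$$
Take $K$ and $L/K$ large, and note that $\max_x\min\{x,4x(1-x)\}=3/4$. ∎

### S5 Proof of Theorem 4

It suffices to treat $\Lambda=1$. Write $\|\cdot\|$ for $\|\cdot\|_r$, and put $N=T-1$ and $m=\lceil N/2\rceil$. Label the last wave $N$.

*Step 1 (reflection).* Let $F$ reflect sequences about a half-integer $c$. If $x$ is supported on one side of $c$, then
$$\langle x,Fx\rangle=\int\rho\Bigl(\sum_sx_s\,\rho^{|s-c|-1/2}\Bigr)^2\nu(d\rho)\ge0 .$$
This property is known as reflection positivity (Fröhlich et al., 1978).

Write $w=a+Fb$, with $a$ and $b$ supported on the same side of $c$, and put $x=a+b$. Let $\alpha$ and $\beta$ be the norms of $(w+Fw)/2$ and $(w-Fw)/2$, so that $\alpha^2+\beta^2=\|w\|^2$. Since $w+Fw=x+Fx$, reflection positivity gives $\|x\|^2\le2\alpha^2$ and $\|(x-Fx)/2\|\le\alpha$. Moreover,
$$Fb-b=\tfrac12(w-Fw)-\tfrac12(x-Fx).$$
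Hence
$$\|a+b\|^2+\|Fb-b\|^2\le2\alpha^2+(\alpha+\beta)^2\le(2+\sqrt2)\|w\|^2.\tag{S5}$$

*Step 2 (moving one wave).* Index the periods of wave $i$ by $e=t-i\in[1-i,N-i]$, and let $w$ be weights on this range. We construct weights $w'$ for wave $1$ and $w''$ for wave $m$ such that
$$w'_e+w''_e=w_e\quad(e\ge1),\qquad\|w'\|^2+\|w''\|^2\le(2+\sqrt2)\|w\|^2 .$$

If $i\le m$, reflect about $N-m+\frac12$, with $a$ and $b$ on the left. Set $w''=a+b$ and $w'=Fb-b$. The sequence $b$ is supported on $[N-2m+2,\,N-m]\subseteq[1,N-m]$. So $w''$ lies in the range of wave $m$, $w'$ lies in the range of wave $1$, and $w'+w''=w$.

If $i>m$, reflect about $\frac12-m$, with $a$ and $b$ on the right. Set $w''=a+b$ and $w'=0$. Now $b$ is supported on $[1-m,\,i-2m]\subseteq[1-m,0]$. So $w''$ lies in the range of wave $m$ and agrees with $w$ on $e\ge1$.

In both cases (S5) gives the norm bound.

*Step 3 (assembling the estimator).* Let $w_i$ be the weights that the generalized least squares estimator under $p$ puts on the period means of wave $i$. Then
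$$V^{\rm mm}(p)=\sum_i\frac{\|w_i\|^2}{p_i}\ge\Bigl(\sum_i\|w_i\|\Bigr)^2 .$$
Put $W'=\sum_iw_i'$ and $W''=\sum_iw_i''$. By Step 2 and the triangle inequality for pairs,
$$\|W'\|^2+\|W''\|^2\le(2+\sqrt2)\,V^{\rm mm}(p).$$

Under $p^\circ$, apply $W'$ to wave $1$ and $W''$ to wave $m$. In each calendar period, give the last wave minus the sum of the other two weights. The period effects cancel, and each $\delta_e$ keeps its coefficient. The variance of this estimator, multiplied by $J$, is at most
$$4\|W'\|^2+4\|W''\|^2+2(\|W'\|+\|W''\|)^2\le8(\|W'\|^2+\|W''\|^2).$$
The Gauss–Markov theorem gives the first claim.

For the second, $\delta_n$ appears only in wave $1$ in period $T-1$, which must therefore receive weight one. With independent unit-variance errors, the balanced allocation has $V^{\rm mm}\ge T-1$. Splitting the clusters equally between the first and last waves gives $4$. ∎

### S6 Proofs of Theorem 5 and Corollary 1

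Let $\Pi$ be the set of families of rules that satisfy (a). It has one coordinate for each cell $a$ and each class of laws that agree through the preceding period. That coordinate lies in the weakly compact set $\{0\le f\le1\}$ of $L^2$ under the common law of $H_{a^-}$. The constraints defining a rule are weakly closed, so $\Pi$ is compact and convex in the product topology.

We use the representation
$$V_\psi(P,\pi)=\sup_h\sum_a\mathbb E_P(2D_ah_a-\pi_ah_a^2),\tag{S6}$$
where each $h_a$ is bounded with mean zero given $H_{a^-}$. Completing the square shows that the supremum is at most $V_\psi$. For the reverse inequality, approximate $D_a/(\pi_a+\epsilon)$ in $L^2$ and let $\epsilon\to0$. In particular, $V_\psi(P,\cdot)$ is convex and weakly lower semicontinuous.

Fix finitely many triples, indexed by $k$, each consisting of a law $P_k$, an estimand and a sequence of estimators with finite risk $\mathcal R_k$. Write $V_k(\pi)$ for the corresponding bound. Fix weights $\lambda_k\ge0$ that sum to one, and functions $h^k_a$ as in (S6). Where laws agree, use common versions of their conditional laws, and centre the $h_a^k$ under those versions.

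*Step 1 (a common prior).* Write $l\sim_ak$ if $P_l$ and $P_k$ agree through the period of $a$. For $\theta=(\theta_{a,l})$, let $P_{k,\theta}$ multiply the conditional law of $P_k$ in cell $a$ by
$$1+J^{-1/2}\sum_{l\sim_ak}\theta_{a,l}\,h^l_a .$$
If $P_k$ and $P_l$ agree through period $t$, so do $P_{k,\theta}$ and $P_{l,\theta}$. Give the coordinates of $\theta$ independent smooth prior densities on $[-M,M]$ that vanish at the endpoints and have Fisher information $O(M^{-2})$.

*Step 2 (an information inequality).* By Assumption 2, uniformly in $\theta$,
$$\sqrt J\{\psi_k(P_{k,\theta})-\psi_k(P_k)\}\to g_k(\theta)=\sum_a\sum_{l\sim_ak}\theta_{a,l}\,\mathbb E_k(D^k_ah^l_a).$$
Let $\hat g_k$ be $\sqrt J\{\hat\psi_k-\psi_k(P_k)\}$, clipped to a bounded interval whose interior contains the range of $g_k$. For large $J$, clipping cannot increase the error, and it makes the loss bounded. Hence $\limsup_J\mathbb E(\hat g_k-g_k)^2\le\mathcal R_k$, where the expectation includes the prior.

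Let $\partial=\sum_a\partial/\partial\theta_{a,k}$, and let $\mathcal I_k$ be the prior mean of the Fisher information of the trial in this direction. The van Trees inequality (Gill and Levit, 1995) gives
$$\mathbb E(\hat g_k-g_k)^2\ge\frac{(\partial g_k)^2}{\mathcal I_k+O(M^{-2})}\ge2\sum_a\mathbb E_k(D_a^kh_a^k)-\mathcal I_k-O(M^{-2}).\tag{S7}$$

*Step 3 (the averaged rule).* Let $I_{ja}$ indicate that cluster $j$ visits $a$. The likelihood ratio is the product of the factors in Step 1 over the visited cells. The terms of its score are orthogonal. Indeed, given the randomization and all earlier data, the visits in a period are fixed, and the terms for that period are independent with mean zero. Therefore
$$\mathcal I_k=\frac1J\sum_{j,a}\mathbb E\{I_{ja}\,h^k_a(H_{ja})^2\}+o(1).$$

Fix the potential data of cluster $j$. Consider the probability that it visits $a$, taken over the randomization and the potential data of the other clusters. This probability depends on cluster $j$ only through $H_{ja^-}$. It involves the other clusters only in periods before that of $a$, so it is the same for laws that agree through those periods. These probabilities also satisfy the constraints of a rule.

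Average them over $j$ and over the prior to obtain rules $\bar\pi^k$. They extend to an element of $\Pi$, by splitting probability equally between the successors of a cell for classes that are not represented. The density of a single history under $P_{k,\theta}$ relative to $P_k$ is uniformly $1+O(J^{-1/2})$, so
$$\mathcal I_k=\sum_a\mathbb E_k\{\bar\pi^k_a(h^k_a)^2\}+o(1).$$
Sum (S7) with weights $\lambda_k$, let $J\to\infty$, and then let $M\to\infty$. This gives
$$\sum_k\lambda_k\mathcal R_k\ge\min_{\pi\in\Pi}\sum_k\lambda_k\sum_a\mathbb E_k\{2D^k_ah^k_a-\pi^{P_k}_a(h^k_a)^2\}.$$

*Step 4 (duality and compactness).* The last expression is affine and continuous in $\pi$, and concave and continuous in $h$. Since $\Pi$ is compact and convex, the minimax theorem of Sion (1958) allows the supremum over $h$ to be exchanged with the minimum over $\pi$. By (S6),
$$\sum_k\lambda_k\mathcal R_k\ge\min_{\pi\in\Pi}\sum_k\lambda_kV_k(\pi).$$

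The set of vectors that dominate $(V_k(\pi))_k$ for some $\pi\in\Pi$ is closed, convex and closed upward. The last inequality holds for every $\lambda$, so the separating hyperplane theorem places $(\mathcal R_k)_k$ in this set. Thus the closed sets $\{\pi\in\Pi:V_k(\pi)\le\mathcal R_k\}$, over all triples, have the finite intersection property. By compactness they have a common element, which proves Theorem 5. ∎

**Proof of Corollary 1.** Under the laws $P^\sigma$ of S3, and in the additive Gaussian model, $D_a$ is independent of $H_{a^-}$. Jensen's inequality then gives $V_\psi(P,\pi^P)\ge V(p)$ for the allocation
$$p_i=\mathbb E\pi^P_{(i+1,1)},\qquad p_\infty=\mathbb E\pi^P_{(T-1,0)} .$$
This proves the second claim.

All the laws $P^\sigma$ agree through period $T-2$. By Theorem 5(a), they yield the same $p$, whatever the estimand. The lower bound in S3 used only these laws, so it gives the first claim. ∎
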